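\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Algorithmic Chaos for Exponentially Long Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par \textsc{Proof.} }{$\Box$ \vspace{1ex}}

\newcommand{\E}{\mathbf{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\half}{\frac{1}{2}}

\begin{document}
\maketitle

\begin{abstract}
Vit\'anyi showed that the doubling map and the logistic map, given $n$ bits of input, are unpredictable for $n$ steps. We show that from a random $n$-bit fraction they obey the same error bound for $2^{cn}$ steps. This holds against every predictor that scans the last $Kn$ observations, for any fixed $K$, with $cn$ bits of memory and a sliding window of almost $n/2$ symbols. Some restriction on the predictor is necessary, and the horizon is optimal up to the constant in the exponent.
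\end{abstract}

\section{Introduction}

A deterministic system cannot produce more information than was put into its initial state. If that state is a random real number, the supply is infinite, and the system may imitate a fair coin forever \cite{Fo83}. If the state is given by $n$ bits, the supply runs out. We ask whether the chaos runs out with it.

{\bf Finite Precision:}
Vit\'anyi \cite{Vi03} considered the doubling map and the logistic map with parameter 4. His main theorem says that, with probability at least $1-2^{-\delta}$, a computable predictor guesses a fraction
\begin{equation}\label{eq.vit}
\half \pm \sqrt{(\delta+O(1))\ln 2/n}
\end{equation}
of the first $n$ observations correctly. For unrestricted predictors this is essentially the end of the matter, since $n$ observations reveal an $n$-bit input. A longer horizon must come from the cost of using what has been revealed. We measure that cost by three quantities, and put no limit on computing time.

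\begin{description}
\item[Span] The number of past observations that the predictor reads, once and in order, to make a guess.
\item[Window] The number of symbols, just behind the one being read, that it may consult freely.
\item[Memory] The number of further bits that it carries along while reading.
\end{description}

{\bf Rational Input:}
Our input is a fraction $a/q$ whose numerator and denominator have $n/2$ bits each. For the logistic map this fraction is the angle coordinate, which is also the coordinate used in \cite{Vi03}. The main result, Theorem~\ref{th.main}, has the following consequence. Fix $\gamma\in(0,\half)$, $K\ge1$ and an integer $\delta\ge 2$. There is a $c>0$ such that, for large $n$, every predictor with span $Kn$, window $(\half-\gamma)n$ and memory $cn$ guesses a fraction
\begin{equation}\label{eq.new}
\half \pm \sqrt{\delta\ln 2/t}
\end{equation}
of the first $t$ observations correctly, with probability at least $1-2^{1-\delta}$, {\em for each $t\le 2^{cn}$}.

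Thus the horizon in (\ref{eq.vit}) goes from $n$ to $2^{cn}$, while the error keeps shrinking at the rate of a fair coin. For $K>1$ the symbols that the predictor reads determine the whole future, and it still cannot profit from them. We also prove a central limit theorem for the number of correct guesses. Finally, we show that $\Omega(n\log n)$ consecutive observations look uniformly random to every one-pass test with $n^{0.99}$ bits of memory.

The predictors in (\ref{eq.new}) are restricted, whereas those in (\ref{eq.vit}) are not. Lemma~\ref{lem.limits} shows that this cannot be avoided. It also shows that no horizon beyond $2^{O(n)}$ is possible, and that (\ref{eq.new}) is false for inputs with a fixed denominator, such as $n$-bit binary fractions.

{\bf Earlier Work:}
For infinite precision, the complexity of a typical orbit is governed by the entropy \cite{Br83}, and this holds at the individual random points of computable ergodic systems \cite{GHR10}. Kac \cite{Ka46} proved the central limit theorem for the doubling map. Markov and finite-state predictors are treated in \cite{FMG92}. For rational input, Korobov \cite{Ko72} studied the frequencies of digit blocks along the period. Blum, Blum and Shub \cite{BBS86} showed that the digits of a fraction are easily predicted by continued fractions. Generators designed for the purpose fool one-pass tests much longer than $n\log n$ steps \cite{Ni92,NZ96}. Here the system is given and nothing is designed. The sources of the method are credited after Theorem~\ref{th.products}.

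\section{Kolmogorov Complexity and Variation}

We collect the standard facts that are needed. We write $\log$ for the binary logarithm. Let $K(z|y)$ be the prefix complexity of $z$ given $y$, see \cite{LV97}. For a distribution $P$ on a finite set, the {\em randomness deficiency} of $z$ is
\[ d(z|y)=-\log P(z)-K(z|y). \]
Suppose that $P$, an integer $\delta$, and a set $E$ with $P(E)\le2^{-\delta}$ are computable from $y$. The Shannon--Fano code on $E$ then gives
\begin{equation}\label{eq.def}
d(z|y)\ge\delta-O(1)\qquad\mbox{for all } z\in E .
\end{equation}

Let $\T=\mathbb{R}/\Z$, and let $\Gamma_N\subset\T$ be the subgroup of order $N$. For a finite set $\Lambda\subset\T$, write $\E_\Lambda f$ for the average of $f$ over $\Lambda$. Integrals are over $\T$ with the Lebesgue measure. Let $\Var f$ be the total variation of a real function $f$ around the circle. Variation is invariant under translation, and it is subadditive on products of functions bounded by 1. For a positive integer $\lambda$, the function $f(\lambda x)$ has variation at most $\lambda\Var f$. We use three more properties.

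(i) For every coset $\Lambda$ of $\Gamma_N$ and every integer $h\ge0$,
\begin{equation}\label{eq.var}
\Big|\E_\Lambda f-\int f\Big|\le\frac{\Var f}{N},\qquad
\E_{y\in\Lambda}\Big|f\Big(y+\frac hN\Big)-f(y)\Big|\le\frac{h\Var f}{N}.
\end{equation}

(ii) The Fourier coefficients satisfy $|\hat f(\xi)|\le \Var f/(2\pi|\xi|)$ for $\xi\neq0$.

(iii) The function $\varphi(y)=\lambda^{-1}\sum_{i=0}^{\lambda-1}f((y+i)/\lambda)$ has variation at most $\Var f/\lambda$. The Fourier coefficients of $\varphi(\lambda x)$ equal $\hat f(\xi)$ for $\lambda\mid\xi$, and vanish otherwise.

From number theory we need Mertens' estimate
\[ \sum_{2^{\ell}<p\le2^{\ell'}}\frac1p=\ln(\ell'/\ell)+O(1/\ell), \]
where $p$ runs over the primes. We also need that, for every multiplicative function $g$ with $0\le g\le1$,
\begin{equation}\label{eq.hall}
\sum_{q\le y}g(q)=O\Big(y\,\exp\Big(-\sum_{p\le y}\frac{1-g(p)}{p}\Big)\Big),
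\end{equation}
with an absolute constant. This follows from Theorem 01 of \cite{HT88} and Mertens' estimate.

\subsection{Random Fractions}

Let $n=2m$. A {\em random $n$-bit fraction} is $x=a/q$, where $q$ is uniform among the $2^{m-2}$ odd integers in $[2^{m-1},2^m)$, and $a$ is uniform in $\{0,\ldots,q-1\}$. Since $q$ is odd, $2^ux \bmod 1$ has the same distribution as $x$, for every $u\ge0$. For a function $F$ on $\T$ put
\[ \Delta_q(F)=\E_{\Gamma_q}F-\int F . \]

A {\em $(k,V)$-product} is a function
\[ F(x)=\prod_{j=0}^k f_j(2^{\tau_j}x),\qquad |f_j|\le1,\quad \Var f_j\le V, \]
with integer {\em exponents} $0\le\tau_0<\cdots<\tau_k$. Think of each factor as inspecting about $\log V$ consecutive digits of $x$. We show that $\Delta_q(F)$ is usually small even if {\em each} factor inspects almost $\log q$ digits. The proof spends one prime divisor of $q$ to remove one factor of $F$.

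\begin{lemma}\label{lem.key}
Let $r\ge1$ be odd. Let $p_1,\ldots,p_k$ be independent random odd primes, each taking any given value with probability at most $\eta$. Put $q=\mathrm{lcm}(r,p_1,\ldots,p_k)$. If $F$ is a $(k,V)$-product with $V\ge1$ and exponents at most $\tau$, then
\[ \E\,|\Delta_q(F)|\le 16\,\beta^{2^{-k}},\qquad\mbox{where }\ \beta=\frac{4^kV}{r}+\eta\,(2\tau+2\log r+1). \]
\end{lemma}

\begin{proof}
We may assume that $\beta<1$. Put $\theta=\sqrt\beta$ and $V_j=4^{k-j}V$, so that $V_j\le\theta^2r$. Let $\Lambda_j$ be the subgroup of $\T$ generated by $1/r,1/p_1,\ldots,1/p_j$. Its order is odd and at least $r$, so multiplication by a power of 2 permutes it. Let $e_j$ be the supremum of $\E\,|\E_{\Lambda_j}F-\int F|$ over all $(j,V_j)$-products $F$ with exponents at most $\tau$. By (\ref{eq.var}), $e_0\le\theta^2$. We claim that
\begin{equation}\label{eq.rec}
e_j\le6\theta+2\sqrt{e_{j-1}}\qquad(1\le j\le k).
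\end{equation}
By induction this gives $e_j\le16\,\theta^{2^{1-j}}$, and the case $j=k$ is the lemma.

Let $F$ be a $(j,v)$-product, where $v=V_j$. Write $F(x)=G(x)f(\lambda x)$ with $\lambda=2^{\tau_j}$ and $f=f_j$, and put $\lambda'=2^{\tau_{j-1}}$. As the exponents are distinct,
\[ \Var\, G\le2\lambda'v\le\lambda v. \]

{\em The main term.} Let $\varphi$ be obtained from $G$ as in (iii), and put
\[ G_1(x)=\varphi(\lambda x),\qquad G_0=G-G_1 . \]
Then $|\varphi|\le1$ and $\Var\,\varphi\le2\lambda'v/\lambda\le v$. Moreover $G_1(x)=\psi(\lambda'x)$, where $\psi(y)=\varphi(\lambda y/\lambda')$ has variation at most $2v$. Averaging over the translations by $i/\lambda$ shows that $\int F=\int\varphi f$. Hence (\ref{eq.var}) gives
\begin{equation}\label{eq.mainterm}
\Big|\E_{x\in\Lambda_j}G_1(x)f(\lambda x)-\int F\Big|\le\frac{2v}r\le2\theta^2 .
\end{equation}

{\em Removing the last factor.} Let $N=\mathrm{lcm}(r,p_j)$. Take $w\in\Gamma_N\subseteq\Lambda_j$ with $\lambda w=1/N$, and put
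\[ H=\lceil\theta N/v\rceil,\qquad A(x)=\frac1H\sum_{h=0}^{H-1}G_0(x+hw). \]
For $0\le h<H$, translation by $hw$ gives
\[ \E_{x\in\Lambda_j}G_0(x)f(\lambda x)=\E_{x\in\Lambda_j}G_0(x+hw)f(\lambda x+h/N). \]
By (\ref{eq.var}), replacing $f(\lambda x+h/N)$ by $f(\lambda x)$ changes the right side by at most $2hv/N\le2\theta$. Averaging over $h$ and applying the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq.cs}
\big|\E_{x\in\Lambda_j}G_0(x)f(\lambda x)\big|\le2\theta+\big(\E_{\Lambda_j}A^2\big)^{1/2}.
\end{equation}

{\em Using the previous primes.} Fix $p_j$. A uniform element of $\Lambda_j$ is $x'+u$, with $x'\in\Lambda_{j-1}$ and $u\in\Gamma_{p_j}$ uniform and independent. For fixed $u$, the function $A(x'+u)^2$ is an average of functions $G_0(x'+c)G_0(x'+c')$. The shifts $c,c'$ do not depend on $p_1,\ldots,p_{j-1}$. Substitute $G_0=G-G_1$ and $G_1(x)=\psi(\lambda'x)$. Each of these functions becomes a signed sum of four $(j-1,4v)$-products, and $4v=V_{j-1}$. Therefore
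\begin{equation}\label{eq.ind}
\E_{p_1,\ldots,p_{j-1}}\,\E_{\Lambda_j}A^2\le\int A^2+4e_{j-1}.
\end{equation}

{\em Using the last prime.} By (iii) and Parseval's identity,
\[ \int A^2=\sum_{\lambda\nmid\xi}|\hat G(\xi)|^2\,|\kappa(\xi)|^2,\qquad \kappa(\xi)=\frac1H\sum_{h=0}^{H-1}e^{2\pi i h\xi w}. \]
Here $|\kappa|\le 1$ and $\sum|\hat G(\xi)|^2\le1$. By (ii), the terms with $|\xi|>\lambda^2r^2$ contribute at most $v^2/r^2\le\theta^2$.

Consider a remaining $\xi$. Write $\xi w=\mu/N$ in $\T$, with $|\mu|\le N/2$. Multiplication by $\lambda$ shows that $\xi\equiv\lambda\mu\pmod N$. If $|\mu|\ge r/2$, then
\[ |\kappa(\xi)|\le\frac{N}{2H|\mu|}\le\frac{v}{\theta r}\le\theta . \]
Otherwise $\mu$ equals the unique integer $\mu_0\in(-r/2,r/2)$ with $\lambda\mu_0\equiv\xi\pmod r$, and this integer does not depend on $p_j$. In that case $p_j$ divides $\xi-\lambda\mu_0$. This number is nonzero because $\lambda\nmid\xi$. Its absolute value is at most $2\lambda^2r^2$, so it has at most $2\tau+2\log r+1$ prime divisors. Hence this case has probability at most $\theta^2$. Altogether,
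\begin{equation}\label{eq.last}
\E_{p_j}\int A^2\le3\theta^2 .
\end{equation}

Equations (\ref{eq.mainterm})--(\ref{eq.last}) and the concavity of the square root give
\[ e_j\le2\theta^2+2\theta+(3\theta^2+4e_{j-1})^{1/2}, \]
which implies (\ref{eq.rec}).
\end{proof}

A typical integer has enough prime divisors of the right size to apply the lemma with $k$ of order $\log\log q$.

\begin{theo}\label{th.products}
For every $\gamma\in(0,\half)$ there is a constant $C$ with the following property. Let $\sigma$ be an integer with $(\log n)^2\le\sigma\le n/C$, and put $k=\lfloor\frac13\log(n/\sigma)\rfloor$. There is a set $\G$ of denominators, depending only on $n,\sigma,\gamma$, such that
\[ \Pr(q\notin\G)\le C(\sigma/n)^{1/50}, \]
and such that every $(k,2^{(1-\gamma)m+2})$-product $F$ with exponents at most $2^\sigma$ satisfies
\[ \E\big[\,1_{q\in\G}\,|\Delta_q(F)|\,\big]\le2^{-(2k+5)\sigma}. \]
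\end{theo}

\begin{proof}
Taking $C$ large makes both $k$ and $n$ as large as we wish in terms of $\gamma$. Put
\[ \ell=2^{k+2}(k+3)\sigma,\qquad\ell'=\frac{\gamma m}{2k}. \]
Let $\mathcal P$ be the set of primes in $(2^\ell,2^{\ell'}]$, and let $R=\sum_{p\in\mathcal P}1/p$. Since $n/\sigma\ge8^k$, we have $\ell'/\ell\ge\gamma4^k/(16k(k+3))$. As $\ln4>4/3$, Mertens' estimate gives
\[ 4k/3\le R\le\log n . \]

Let $\nu(q)$ be the number of primes of $\mathcal P$ that divide $q$ exactly once, and let $\G=\{q:\nu(q)\ge k\}$. Apply (\ref{eq.hall}) to $g(q)=(3/4)^{\nu(q)}$. This gives
\[ \Pr(q\notin\G)\le(4/3)^k\,\E\, g(q)=O\big((4/3)^ke^{-k/3}\big)=O(e^{-0.045k})=O\big((\sigma/n)^{1/50}\big). \]

Every $q\in\G$ can be written as $q=rp_1\cdots p_k$, with pairwise coprime factors and $p_j\in\mathcal P$. The cofactor $r$ is odd, and $2^{m-1-\gamma m/2}\le r<2^m$. For each such $r$, apply Lemma~\ref{lem.key} to primes drawn from $\mathcal P$ with probabilities $1/(pR)$. Then $\eta\le2^{-\ell}$ and $\tau=2^\sigma$. Since $\gamma m/2\ge\ell$ and $2k\le\sigma$,
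\[ \beta\le2^{2k+3-\gamma m/2}+2^{\sigma+2-\ell}\le2^{\sigma+4-\ell}\le2^{-\ell/2}. \]
Hence $\beta^{2^{-k}}\le2^{-(2k+6)\sigma}$. Each value of $q$ has probability $2^{2-m}\le4/q$. Therefore
\begin{align*}
\E\big[1_{q\in\G}|\Delta_q(F)|\big]
&\le4\sum_r\frac1r\sum_{p_1,\ldots,p_k\in\mathcal P}\frac{|\Delta_{\mathrm{lcm}(r,p_1,\ldots,p_k)}(F)|}{p_1\cdots p_k}\\
&\le64\,mR^k\,2^{-(2k+6)\sigma}.
\end{align*}
Finally, $64\,mR^k\le64\,m(\log n)^{(\log n)/3}\le2^{(\log n)^2}\le2^\sigma$ for large $n$.
\end{proof}

The usual way to estimate $\Delta_q(F)$ is to expand $F$ in a Fourier series. If $F$ inspects $W$ digits in all, this costs a factor of about $2^{W/2}$. A nonzero frequency survives with probability about $2^{-n/2}$, so that argument stops at $W\approx n$. Theorem~\ref{th.products} allows $W$ of order $n\log(n/\sigma)$.

The ingredients of Lemma~\ref{lem.key} have known ancestors. Differencing once for each factor of the modulus is the $q$-analogue of van der Corput's method \cite{HB78,GR90}. Removing arbitrary functions by repeated use of Cauchy--Schwarz is the technique of \cite{BNS92}. The divisor count in the last step is the integer form of the small-bias argument for shift registers in \cite{AGHP92}. Spending one independent small-bias summand per step is the idea behind Viola's generator for polynomials \cite{Vi09}. General sums of small-bias sources can fail against small-space tests \cite{LV17}. Our argument uses the group structure of the summands as well as their bias.

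\section{Algorithmic Chaos Theory}

Let $x=0.\omega_1\omega_2\ldots$ in binary. The systems of \cite{Vi03} are
\[ X_{i+1}=2X_i \pmod 1,\quad X_0=x,\qquad\qquad Y_{i+1}=4Y_i(1-Y_i),\quad Y_0=\sin^2\pi x . \]
They are related by $Y_i=\sin^2\pi X_i$. The {\em symbol} $o_i$ is 1 if the state at time $i-1$ is at least $\half$, and 0 otherwise. Thus $o_i=\omega_i$ for $X$, and $o_i=\omega_i\oplus\omega_{i+1}$ for $Y$. (The latter can fail only at dyadic points, which we may ignore.) In both systems $W$ consecutive symbols are determined by $W+1$ consecutive digits. Under the Lebesgue measure the symbols are independent fair bits.

\begin{definition}\label{def.pred}
\rm
An {\em $(L,s)$-automaton} has $2^s$ states, $s\ge1$, and reads a word once from left to right, starting in a fixed state. In each step it produces a new state and an output bit. These are arbitrary functions of the step number, the state, the current symbol, and the $L$ symbols of the word that precede it.

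A {\em predictor} with {\em window} $L$, {\em memory} $s$ and {\em span} $S$ guesses $o_i$ by running an $(L,s)$-automaton on the last $\min(S,i-1)$ symbols and taking its last output. The automaton may depend on $i$. An {\em online $(L,s)$-predictor} is a single $(L,s)$-automaton that reads the entire sequence, and whose output at step $i-1$ is the guess for $o_i$. In both cases the first guess is a constant.

Put $\zeta_i=1$ if the $i$th guess is right, and $\zeta_i=0$ otherwise. Let $\bar\zeta_t=t^{-1}\sum_{i=1}^t\zeta_i$.
\end{definition}

No computability is assumed. Markov predictors of order $L$ are included, even if their rule changes at every step. Under the Lebesgue measure the $\zeta_i$ are independent fair bits, because each guess depends on earlier symbols only.

If we settle for an accuracy that stops improving after $n$ steps, then an elementary argument gives chaos without any time limit.

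\begin{lemma}\label{lem.coarse}
Let $x$ be a random $n$-bit fraction, and let $M$ be an integer with $2\le M\le n-\log n-L-2$. For $X$ and $Y$, every online $(L,s)$-predictor, every $t\ge M$ and every $\delta\ge1$,
\[ \Pr\Big(\big|\bar\zeta_t-\tfrac12\big|>5\sqrt{(s+\delta)/M}\Big)\le2^{-\delta}. \]
\end{lemma}

\begin{proof}
Let $W\le n-\log n$, and let $a/q$ and $a'/q'$ be independent inputs. Given $q$ and $q'$, their difference is uniform on $\Gamma_{\mathrm{lcm}(q,q')}$. So their first $W$ digits agree with probability at most $2^{1-W}+2^{2-n}\,\E\gcd(q,q')$. Since $\Pr(d\mid q)\le4/d$, we have $\E\gcd(q,q')\le\sum_{d<2^m}16/d\le8n$. The probability of agreement is therefore at most $34\cdot2^{-W}$. By Cauchy--Schwarz, an event $E$ determined by the first $W$ digits satisfies
\begin{equation}\label{eq.coll}
\Pr(E)\le6\sqrt{\mathrm{Leb}(E)}.
\end{equation}
By invariance under doubling, the same holds for any $W$ consecutive digits.

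Split the $t$ steps into segments of lengths between $M/3$ and $M$. In a segment of length $M'$, let $Z$ be the frequency of success minus $\half$. For each of the $2^s$ states in which the automaton may enter the segment, $Z$ depends on at most $L+M+2$ consecutive digits. Hoeffding's inequality and (\ref{eq.coll}) give $\Pr(|Z|>z)\le9\cdot2^se^{-z^2M'}$.

Put $\epsilon=\sqrt{6(s+\delta)/M}$ and $\Psi(z)=\max(|z|-\epsilon,0)/\epsilon$. Then $\epsilon^2M'\ge2(s+\delta)\ge4$, and
\[ \E\,\Psi(Z)\le\frac{9\cdot2^se^{-\epsilon^2M'}}{2\epsilon^2M'}\le2^{-\delta}. \]
The function $\Psi$ is convex, and $\bar\zeta_t-\half$ is a weighted average of the variables $Z$. So $\E\,\Psi(\bar\zeta_t-\half)\le2^{-\delta}$. It remains to note that $\Psi(z)\ge1$ for $|z|\ge2\epsilon$.
\end{proof}

Equation (\ref{eq.coll}) also recovers (\ref{eq.vit}), up to constants, for unrestricted predictors during the first $n-\log n-1$ steps. The next lemma marks out how much more can be true.

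\begin{lemma}\label{lem.limits}
Consider the system $X$.

(a) On $n$-bit fractions, a predictor that sees the last $n$ symbols can be right at every step after the $n$th.

(b) Let $q\le2^n$ be any fixed denominator, and let $a$ be uniform. There is a predictor with window $0$, memory $O(\log n)$ and span at most $n+2$ that is right with probability at least $1-1/n$ at each step after the $(n+2)$th.

(c) If $2^n$ divides $t$, there is a fixed sequence of guesses for which, on a random $n$-bit fraction, $|\bar\zeta_t-\half|\ge2^{-n-1}$ with probability at least $\half$.
\end{lemma}

\begin{proof}
(a) Distinct fractions with denominators below $2^m$ differ by more than $2^{-n}$. So any $n$ consecutive digits determine all later ones, as observed in \cite{BBS86}.

(b) Put $S=\lceil\log q\rceil+2$, so that $1/8<q2^{-S}\le1/4$. The symbol $o_{u+S+1}$ tells whether $z=X_{u+S}$ is at least $\half$. Since $qX_u$ is an integer,
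\[ q2^{-S}z\equiv-\sum_{j=1}^S\omega_{u+j}\,q2^{-j}\pmod1 . \]
The predictor accumulates this sum modulo 1, rounding each term to $b=\lceil\log(32Sn)\rceil$ binary places. This determines $z$ to within $e=8S2^{-b}$. It guesses 1 if the estimate is at least $\half-e$, and so it can err only if $\half-2e\le z<\half$. Now $z$ is uniform on some $\Gamma_N$, and the distances from points of $\Gamma_N$ to $\half$ are multiples of $1/(2N)$. So the probability of error is at most $4e\le1/n$.

(c) Split the steps into $2^n$ equal blocks, and give each input $(a,q)$ a block of its own. In that block guess the symbols of that input. Fill unused blocks arbitrarily. Now complement each block of guesses independently with probability $\half$. For a given input, complementing its own block changes $\bar\zeta_t$ by $2^{-n}$. So the inequality holds with probability at least $\half$ for each input. Some fixed choice of complementations then works with probability at least $\half$ over the input.
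\end{proof}

By Lemma~\ref{lem.coarse} and part (a), the window that an online predictor with memory $o(n)$ needs for a constant advantage is $(1+o(1))n$. Part (b) shows that the denominator has to vary. By part (c), an error bound of order $\sqrt{\delta/t}$ cannot last beyond $t=2^{O(n)}$.

\subsection{Chaos with Finite Precision Input}

Lemma~\ref{lem.coarse} leaves open that a predictor keeps an advantage of order $n^{-1/2}$ forever. To exclude this we need independence between guesses that are far apart, although the data behind them hold many times more bits than the input. We use the notion of \cite{Vi03}, in the form in which it is proved there, with the horizon separated from the precision.

\begin{definition}\label{def.chaos}
\rm
A system with input precision $n$ is {\em $(\epsilon,\rho)$-chaotic for $t$ steps} against a class of predictors if every predictor in the class satisfies $|\bar\zeta_t-\half|\le\epsilon$ with probability at least $1-\rho$.
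\end{definition}

From now on $x$ is a random $n$-bit fraction, and $\gamma,C,\sigma,k,\G$ are as in Theorem~\ref{th.products}. The system is $X$ or $Y$. We regard the output of an automaton as a function of $x$ with values $\pm1$.

\begin{theo}\label{th.tests}
Let $L\le(\half-\gamma)n$ and $s\le\sigma$. Let $S\ge n$ and $j\ge1$ satisfy
\[ jS\le\frac\gamma{12}\,n\log(n/\sigma). \]
Let $A_1,\ldots,A_j$ be the last outputs of $(L,s)$-automata, each run on at most $S+1$ consecutive symbols anywhere among the first $2^\sigma$. Then
\[ \E\big[\,1_{q\in\G}\,|\Delta_q(A_1\cdots A_j)|\,\big]\le2^{-(k+4)\sigma}. \]
\end{theo}

\begin{proof}
Put $D=\lfloor\gamma m\rfloor$ and $J=\lceil(S+1)/D\rceil$. Since $n$ is large and $S\ge n$, we have $J\le4S/(\gamma n)$. Hence $jJ\le\frac13\log(n/\sigma)<k+1$.

Cut the word read by an automaton into at most $J$ blocks of length at most $D$, and sum over the possible states at the cuts. This writes its output as a sum of at most $2^{sJ}$ products, with one factor for each block. A factor is the indicator that the automaton passes through the block between the prescribed states. In the last block it is the output obtained from the prescribed state. Each factor depends on at most $L+D$ consecutive symbols, and hence on $W=\lfloor(1-\gamma)m\rfloor+1$ consecutive digits. So it has the form $f(2^\tau x)$, where $\tau\le2^\sigma$, and $f$ takes values in $\{0,\pm1\}$ and is constant on the dyadic intervals of length $2^{-W}$.

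It follows that $A_1\cdots A_j$ is a sum of at most $2^{(k+1)\sigma}$ products of at most $k+1$ such factors. Factors with the same exponent multiply to a factor of the same kind, and constant factors can be added at unused exponents. Every factor has $\Var f\le2^{W+1}\le2^{(1-\gamma)m+2}$. Now apply Theorem~\ref{th.products} to each product.
\end{proof}

The case $j=1$ is a statement of pseudorandomness. Given $q\in\G$, no $(L,s)$-automaton distinguishes $\frac{\gamma}{12}n\log(n/\sigma)$ consecutive symbols from coin flips with advantage more than $2^{-\sigma}$. For $\sigma$ about $n^{0.99}$ this is $\Omega(n\log n)$ symbols. Larger $j$ gives the main result.

\begin{theo}\label{th.main}
Let $\delta\ge1$ be an integer, and let $S\ge n$ satisfy
\[ \delta S\le\frac\gamma{24}\,n\log(n/\sigma). \]
For every $t\le2^\sigma$, the systems $X$ and $Y$ with a random $n$-bit fraction as input are
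\[ \Big(\sqrt{\delta\ln2/t},\ \ 2^{-\delta}+C(\sigma/n)^{1/50}\Big)\mbox{-chaotic for $t$ steps} \]
against all predictors with window at most $(\half-\gamma)n$, memory at most $\sigma$, and span at most $S$. More precisely, for every such predictor,
\begin{equation}\label{eq.main}
\Pr\Big(q\in\G\ \mbox{ and }\ \big|\bar\zeta_t-\tfrac12\big|>\sqrt{\delta\ln2/t}\Big)\le2^{-\delta}.
\end{equation}
\end{theo}

\begin{proof}
The sign $2\zeta_i-1$ is the last output of an automaton with the same window and memory, run on at most $S+1$ symbols. This automaton imitates the predictor, stores the guess in its state, and compares it with $o_i$. Put
\[ U=\sum_{i=1}^t(2\zeta_i-1)=2t\big(\bar\zeta_t-\tfrac12\big). \]
Let $j$ satisfy the condition of Theorem~\ref{th.tests}, which forces $j\le k+1$. Then $U^j$ is a sum of $t^j\le2^{(k+1)\sigma}$ products to which that theorem applies. Therefore
\begin{equation}\label{eq.mom}
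\Big|\E\big[1_{q\in\G}U^j\big]-\Pr(q\in\G)\int U^j\Big|\le2^{-3\sigma}\le\frac18 .
\end{equation}

Take $j=2\delta$. Under the Lebesgue measure $U$ is a sum of $t$ independent fair signs, so
\[ \int U^{2\delta}\le1\cdot3\cdots(2\delta-1)\,t^\delta\le(\delta t)^\delta . \]
The event in (\ref{eq.main}) requires $U^2>4\delta t\ln2$. By Markov's inequality its probability is at most
\[ \frac{\frac98(\delta t)^\delta}{(4\delta t\ln2)^\delta}=\frac98\,(4\ln2)^{-\delta}\le2^{-\delta}. \]
Adding the bound on $\Pr(q\notin\G)$ from Theorem~\ref{th.products} gives the first assertion.
\end{proof}

To obtain (\ref{eq.new}), take $S=Kn$ and $\sigma=\lceil cn\rceil$. Choose $c<1/C$ so small that $Cc^{1/50}<2^{-\delta}$ and $\delta K<\frac\gamma{24}\log(1/c)$. The same proof gives the limit law, and a statement about individual inputs.

\begin{coro}
(a) Let $n\to\infty$, with $\sigma=o(n)$ and $n\le S=o(n\log(n/\sigma))$. Let $t\to\infty$ with $t\le2^\sigma$. For any predictors with window, memory and span as in Theorem~\ref{th.main}, the distribution of $2\sqrt t\,(\bar\zeta_t-\half)$ tends to the standard normal distribution.

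(b) In Theorem~\ref{th.main} let $\gamma$ be rational, and let $y$ describe the parameters and the first $t$ steps of the predictor. There is an absolute constant $c_0$ such that every input $(a,q)$ with $q\in\G$ and $d(a,q|y)<\delta-c_0$ satisfies $|\bar\zeta_t-\half|\le\sqrt{\delta\ln2/t}$.
\end{coro}

\begin{proof}
(a) For each fixed $j$, Equation (\ref{eq.mom}) holds for large $n$, and $\Pr(q\in\G)\to1$. So, given $q\in\G$, all moments of $U/\sqrt t$ tend to the normal moments.

(b) The event in (\ref{eq.main}) is computable from $y$. Apply (\ref{eq.def}).
\end{proof}

Three cases are not covered by Theorem~\ref{th.main}. For windows between $n/2$ and $n$, and for online predictors whose span exceeds the stated bound, we have only the accuracy of Lemma~\ref{lem.coarse}. The set $\G$ also excludes prime denominators. We do not know whether the rate $\sqrt{\delta/t}$ persists for exponentially long times in these cases.

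\end{document}
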